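# Infinitely ramified Galois representations by Kummer theory

Claude

*Autonomous unpublished manuscript*

Ramakrishna [R1] discovered that a continuous surjection $\rho : G_\mathbb{Q} \to \mathrm{GL}_2(\mathbb{Z}_p)$ can be ramified at infinitely many primes. Under the Generalized Riemann Hypothesis (GRH) he showed that $\rho$ can also be crystalline at $p$ and a limit of modular representations. We give a short unconditional proof of both results. The new ramified primes are found using only Kummer theory, Artin reciprocity and Chebotarev's theorem.

The GRH was first removed by Khare and Ramakrishna [KR, §5.3], whose proof is the closest to ours; see also [K1] and [KLR]. These papers treat much more general residual representations than we do. They depend on the local deformation computations of [R2], on Poitou–Tate duality, and on Wiles' formula comparing a Selmer group with its dual. They also need a linear disjointness lemma for four families of fields [KR, Lemma 8]. None of these steps occurs below, and we never meet an $H^2$ or a dual module.

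Here is the setting. Let $E_{/\mathbb{Q}}$ be a semistable elliptic curve of conductor $N$, and let $g_E$ be its newform ([W], [TW]). All newforms will have weight 2 and trivial character, with coefficients viewed in $\bar{\mathbb{Q}}_p$ through a fixed embedding. Let $\bar\rho : G_\mathbb{Q} \to \mathrm{GL}_2(\mathbb{F}_p)$ be the action on $E[p]$. We assume throughout that $p > \max(N,3)$ and that

- (a) $\bar\rho$ is surjective;
- (b) $\bar\rho$ is ramified at every prime $l \mid N$;
- (c) $g_E$ is the only newform of level dividing $N$ that gives rise to $\bar\rho$.

This excludes only finitely many $p$. For (a) see [Se2], noting that $E$ has no complex multiplication. By the theory of the Tate curve, (b) holds when $p \nmid v_l(j(E))$ for all $l \mid N$. For (c), each of the finitely many other newforms $g$ has $a_l(g) \neq a_l(g_E)$ for some $l \nmid N$, and it suffices that $p$ divide neither $l$ nor the norm of the difference. Let $S_0$ consist of $\infty$ and the primes dividing $Np$.

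The plan is to enlarge the level by one or two primes at a time, as in [R1], while keeping a certain tangent space equal to zero, as in [KR]. This vanishing forces a level-raised newform to have coefficients in $\mathbb{Z}_p$ and to be $p$-adically close to its predecessor. The idea of combining such a vanishing with level raising is taken from [K2, Theorem 1], where it is credited to Ramakrishna.

The difficulty is that adding a prime $q$ may create a tangent vector. One then needs a second prime $r$ and two cohomology classes, each ramified at one of the primes $q, r$ and moving the trace of Frobenius at the other. Our contribution is an explicit choice of $r$ that achieves both things at once: *Frobenius at $r$ is an inertia element at $q$ times a suitable $p^n$th power.* The two conditions then reduce to the two traces in (1) below.

We state the results here. The full form of Theorem 2, which describes the modular approximations, is at the end of the paper.

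THEOREM 1. *Let $E_{/\mathbb{Q}}$ be a semistable elliptic curve. For all but finitely many $p$, the action on $E[p]$ lifts to a continuous surjection $G_\mathbb{Q} \to \mathrm{GL}_2(\mathbb{Z}_p)$ with infinitely many ramified primes.*

THEOREM 2. *The lift in Theorem 1 can be taken crystalline at $p$.*

*Deformation rings and newforms.* Write $\chi$ for the cyclotomic character, and $G_v \supset I_v$ for decomposition and inertia groups. Let $Q$ be a finite set of primes outside $S_0$. A deformation of $\bar\rho$ to a complete local Noetherian ring with residue field $\mathbb{F}_p$ is *of type $Q$* if

- it has determinant $\chi$ and is unramified outside $S_0 \cup Q$;
- for $l \mid N$ its restriction to $I_l$ is conjugate to one of the form $\begin{pmatrix} 1 & * \\ 0 & 1 \end{pmatrix}$;
- modulo every open ideal, its restriction to $G_p$ comes from a finite flat group scheme over $\mathbb{Z}_p$.

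There is a universal deformation $\rho^{\mathrm{un}}$ of type $Q$, over a ring $R_Q$ [DDT, Theorem 2.41]. We quote two theorems, stated for our $\bar\rho$.

THEOREM A ([W], [TW]; see [DDT, Theorem 3.42]). *Let $g$ run through the newforms of level dividing $N$ that give rise to $\bar\rho$. Then $R_\emptyset$ is isomorphic to the $\mathbb{Z}_p$-subalgebra of $\prod_g \bar{\mathbb{Z}}_p$ generated by the elements $(a_l(g))_g$ for $l \nmid Np$.*

By (c), this gives $R_\emptyset = \mathbb{Z}_p$, which is also the starting point of [R1].

THEOREM B (level raising, [DT]). *Suppose that $q \not\equiv \pm 1$ and $a_q(g_E) \equiv q+1 \bmod p$ for all $q \in Q$. Then $\bar\rho$ arises from a newform $g$ of level exactly $N\prod_{q \in Q} q$.*

Triviality of the character of $g$ is automatic here, since its order is a power of $p$ and no prime in the level is $1 \bmod p$. Theorem B gives no control of the coefficient field of $g$, and no congruence beyond the residual one. Obtaining these is our task. We will not need the nonminimal modularity lifting theorem used in [R1].

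The representation $\rho_g$ attached to this $g$ has the following standard properties [DDT, Theorem 3.1 and §3.3].

*Fact.* The representation $\rho_g$ is obtained from $\rho^{\mathrm{un}}$ by a local homomorphism $R_Q \to \bar{\mathbb{Z}}_p$. It is ramified at every prime dividing the level. For $q \in Q$, its trace on any Frobenius element of $G_q$ is $\pm(q+1)$.

Let $V = \mathrm{Ad}^0\bar\rho$ be the space of trace zero matrices over $\mathbb{F}_p$, with $G_\mathbb{Q}$ acting by conjugation. The tangent space of $R_Q$ is the space $H_Q$ of classes $f \in H^1(G_\mathbb{Q}, V)$ for which the deformation $(I + \varepsilon f)\bar\rho$ to the dual numbers has type $Q$. Thus $H_\emptyset = 0$. We use two properties that are immediate from the definition.

- If $Q \subset Q'$, then $H_Q$ consists of the classes in $H_{Q'}$ that are unramified at the primes of $Q' - Q$.
- A class lies in $H_Q$ if it is unramified outside $S_0 \cup Q$ and trivial on $G_v$ for all $v \in S_0$.

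*Local at $q$ computations.* Put

$$A = \begin{pmatrix} 2 & 0 \\ 0 & 1 \end{pmatrix}, \quad e_A = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \qquad B = \begin{pmatrix} 2 & 0 \\ 1 & 1 \end{pmatrix}, \quad e_B = \begin{pmatrix} -1 & 1 \\ -1 & 1 \end{pmatrix}.$$

The matrices $A$ and $B$ are conjugate in $\mathrm{GL}_2(\mathbb{F}_p)$. Each acts on $V$ with the distinct eigenvalues $2, 1, 1/2$, and the eigenlines for the eigenvalue 2 are spanned by $e_A$ and $e_B$ respectively. Since $B^i = \begin{pmatrix} 2^i & 0 \\ 2^i - 1 & 1 \end{pmatrix}$, the groups $\langle A \rangle$ and $\langle B \rangle$ intersect trivially. Finally,

$$\mathrm{tr}(e_A B) = 1, \qquad \mathrm{tr}(e_B A) = -1. \tag{1}$$

Call a prime $q \notin S_0$ *nice* if $\bar\rho(\mathrm{Frob}_q)$ is conjugate to $A$. Then $q \equiv 2$ and $a_q(g_E) \equiv 3 \bmod p$, so Theorem B applies to sets of nice primes. Whenever we introduce a nice prime $q$, we choose a place of $\bar{\mathbb{Q}}$ above it and a Frobenius element $\sigma_q \in G_q$, and we keep these choices afterwards.

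*Definition.* A deformation is *special* at the nice prime $q$ if its trace at $\sigma_q$ is $q+1$. For $f \in H^1(G_\mathbb{Q}, V)$ put

$$t_q(f) = \mathrm{tr}\big(f(\sigma_q)\bar\rho(\sigma_q)\big).$$

The trace of $(I+\varepsilon f)\bar\rho$ at $\sigma_q$ is $q + 1 + \varepsilon\, t_q(f)$. Hence the linear form $t_q$ depends only on the class of $f|_{G_q}$, and it vanishes exactly when this deformation is special at $q$.

LEMMA 1. *Let $q$ be nice and $f \in H^1(G_\mathbb{Q}, V)$. Then $f|_{I_q}$ is a homomorphism from the unique order $p$ quotient of $I_q$ to the line in $V$ on which $\sigma_q$ acts by 2. In particular, if $f$ is ramified at $q$ and $z$ is any class, then $z - af$ is unramified at $q$ for some $a \in \mathbb{F}_p$.*

*Proof.* As $I_q$ acts trivially on $V$, the restriction is a homomorphism. The maximal pro-$p$ quotient of $I_q$ is $\mathbb{Z}_p$, and conjugation by $\sigma_q$ acts on it as multiplication by $q$. So for $\tau \in I_q$ we have $\sigma_q \cdot f(\tau) = f(\sigma_q \tau \sigma_q^{-1}) = 2f(\tau)$. ∎

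*Rigid sets.* Call a finite set $Q$ of nice primes *rigid* if no nonzero $f \in H_Q$ has $t_v(f) = 0$ for all $v \in Q$. These sets play the role of the auxiliary sets of [KR]. The empty set is rigid.

PROPOSITION 1. *Let $Q$ be rigid. There is a deformation $\rho_Q : G_\mathbb{Q} \to \mathrm{GL}_2(\mathbb{Z}_p)$ of type $Q$ that is special and ramified at every prime of $Q$ and comes from a newform of level $N\prod_{q \in Q} q$. Every deformation to $\mathbb{Z}/p^n$ of type $Q$ that is special at all primes of $Q$ equals $\rho_Q \bmod p^n$.*

*Proof.* The deformations of type $Q$ that are special at all primes of $Q$ are classified by

$$R = R_Q \big/ \big(\mathrm{tr}\,\rho^{\mathrm{un}}(\sigma_q) - q - 1 \;:\; q \in Q\big).$$

Rigidity says that $\mathfrak{m}_R/(p, \mathfrak{m}_R^2) = 0$, so $R$ is a quotient of $\mathbb{Z}_p$.

Take $g$ as in Theorem B. For $q \in Q$, the trace of $\rho_g(\sigma_q)$ is $\pm(q+1)$ and reduces to $\mathrm{tr}\,A = 3$, so the sign is $+$. The homomorphism $R_Q \to \bar{\mathbb{Z}}_p$ therefore factors through $R$. Hence $R = \mathbb{Z}_p$, and the universal deformation over $R$ is a model of $\rho_g$. This is the required $\rho_Q$. ∎

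*Kummer classes.* Define a number field $F$ by $G_F = \bar\rho^{-1}(\langle A \rangle)$. It is unramified outside $S_0$. The group $G_F$ acts on $e_A$ through $\det \bar\rho = \chi$, so we may identify $\mu_p$ with the $G_F$-submodule $\mathbb{F}_p e_A$ of $V$. This gives homomorphisms

$$F^\times/F^{\times p} = H^1(G_F, \mu_p) \longrightarrow H^1(G_F, V) \xrightarrow{\ \mathrm{cor}\ } H^1(G_\mathbb{Q}, V). \tag{2}$$

For a finite set of places $\Sigma \supset S_0$, let $F_\Sigma$ be the maximal abelian extension of $F$ of exponent $p$ that is unramified outside the places above $\Sigma$. It is a finite extension.

LEMMA 2. *Let $q \in \Sigma$ and $r \notin \Sigma$ be nice primes with $\bar\rho(\sigma_q) = B$ and $\bar\rho(\sigma_r) = A$. Let $\tau \in I_q$ generate the order $p$ quotient of $I_q$. Suppose that the elements $\sigma_r$ and $\tau$ of $G_F$ agree on $F_\Sigma$. Then there is a class $h \in H_{\{r\}}$ that is trivial on $G_v$ for all $v \in \Sigma - \{q\}$ and has $t_q(h) \neq 0$.*

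*Proof.* Let $\mathfrak{q}$ and $\mathfrak{r}$ be the primes of $F$ below the chosen places over $q$ and $r$. Since $G_r \subset G_F$, we have $F_\mathfrak{r} = \mathbb{Q}_r$. The extension $F_\mathfrak{q}/\mathbb{Q}_q$ is unramified, say of degree $d$. The absolute Galois group of $F_\mathfrak{q}$ is $G_q \cap G_F$, whose image under $\bar\rho$ lies in $\langle B \rangle \cap \langle A \rangle = \{I\}$. In particular $\mu_p \subset F_\mathfrak{q}$.

By local class field theory, the image of $\tau$ in $\mathrm{Gal}(F_\mathfrak{q}^{\mathrm{ab}}/F_\mathfrak{q})$ is the Artin symbol of a unit $u \in F_\mathfrak{q}$. This unit is not a $p$th power, because $\tau$ acts nontrivially on $F_\mathfrak{q}(q^{1/p})$, which is cyclic of degree $p$ over $F_\mathfrak{q}$.

Let $J$ be the idele group of $F$. The Artin map $J \to \mathrm{Gal}(F_\Sigma/F)$ has kernel $F^\times J^p \prod_w \mathcal{O}_w^\times$, where $w$ runs over the places not above $\Sigma$. Consider the idele with component $u$ at $\mathfrak{q}$, component $r^{-1}$ at $\mathfrak{r}$, and 1 elsewhere. It maps to $\tau\sigma_r^{-1} = 1$. Hence there is an $\alpha \in F^\times$ which, up to local $p$th powers, is

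- equal to $u$ at $\mathfrak{q}$;
- equal to 1 at every other place above $\Sigma$;
- a unit at all remaining places except $\mathfrak{r}$.

Let $\kappa \in H^1(G_F, V)$ and $h \in H^1(G_\mathbb{Q}, V)$ be the images of $\alpha$ under (2). By the double coset formula [NSW, Chapter I, §5],

$$h|_{G_v} = \sum_{w \mid v} \mathrm{cor}_{F_w/\mathbb{Q}_v}(\kappa_w),$$

where $\kappa_w$ is the localization of $\kappa$ at $w$. For $v \in \Sigma - \{q\}$ every term is zero. For $v = q$, and for $v \notin \Sigma \cup \{r\}$, the classes $\kappa_w$ and the extensions $F_w/\mathbb{Q}_v$ are unramified, so $h$ is unramified at $v$. Thus $h \in H_{\{r\}}$.

At $v = q$ only the term $w = \mathfrak{q}$ remains. As $u$ is a unit and not a $p$th power, $\kappa_\mathfrak{q}$ is a nonzero unramified homomorphism to $\mathbb{F}_p e_A$. So $\kappa_\mathfrak{q}(\sigma_q^d) = c\,e_A$ with $c \neq 0$. Compute the corestriction in $G_q/I_q$ with the coset representatives $1, \sigma_q, \ldots, \sigma_q^{d-1}$. Its value at $\sigma_q$ has the single nonzero term $\sigma_q^{1-d} \cdot \kappa_\mathfrak{q}(\sigma_q^d)$. By (1),

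$$t_q(h) = c\,\mathrm{tr}\big(B^{1-d} e_A B^{d-1} \cdot B\big) = c\,\mathrm{tr}(e_A B) = c \neq 0. \qquad ∎$$

*Adding one or two primes.* We can now carry out the inductive step.

PROPOSITION 2. *Let $Q$ be rigid and $n \geq 1$. There is a set $X$ of one or two nice primes, disjoint from $Q$, such that $Q \cup X$ is rigid and $\rho_Q \bmod p^n$ is special at the primes of $X$.*

*Proof.* Choose $s \in G_\mathbb{Q}$ with $\bar\rho(s) = A$, and put $\sigma = s^{p^n}$. Since $A^p = A$, we have $\bar\rho(\sigma) = A$. By Hensel's lemma $\rho_Q(s)$ has an eigenvalue in $1 + p\mathbb{Z}_p$, so $\rho_Q(\sigma)$ has an eigenvalue congruent to 1 mod $p^n$. Therefore

$$\mathrm{tr}\,\rho_Q(\sigma) \equiv \det\rho_Q(\sigma) + 1 \bmod p^n.$$

It follows that if a prime outside $S_0 \cup Q$ has Frobenius conjugate to $\sigma$ in the field cut out by $\rho_Q \bmod p^n$, then it is nice and $\rho_Q \bmod p^n$ is special there. By Chebotarev's theorem there is such a prime $q$. Using (a), choose the place above $q$ so that $\bar\rho(\sigma_q) = B$. If $Q \cup \{q\}$ is rigid, take $X = \{q\}$.

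Otherwise there is a nonzero $f \in H_{Q \cup \{q\}}$ with $t_v(f) = 0$ for all $v \in Q \cup \{q\}$. Fix a cocycle representing it. Since $Q$ is rigid, $f$ is ramified at $q$. By Lemma 1 there is a $\tau \in I_q$ with $f(\tau) = e_B$, and $\tau$ generates the order $p$ quotient of $I_q$.

Put $\Sigma = S_0 \cup Q \cup \{q\}$. Let $L$ be a finite Galois extension of $\mathbb{Q}$ containing $F_\Sigma$ and the fields cut out by $\rho_Q \bmod p^n$ and by $(I + \varepsilon f)\bar\rho$. By Chebotarev's theorem we can choose a prime $r \notin \Sigma$, and a place above it, with

$$\sigma_r = \tau\sigma \quad \text{on } L.$$

This choice has three consequences.

1. Since $\rho_Q$ is unramified at $q$, we have $\rho_Q(\sigma_r) \equiv \rho_Q(\sigma) \bmod p^n$. So $\bar\rho(\sigma_r) = A$, the prime $r$ is nice, and $\rho_Q \bmod p^n$ is special at $r$.

2. The cocycle relation gives $f(\sigma_r) = e_B + \sum_{0 \leq i < p^n} A^i f(s) A^{-i}$. By (1),
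$$t_r(f) = \mathrm{tr}(e_B A) + p^n\,\mathrm{tr}\big(f(s)A\big) = -1.$$

3. The element $\sigma$ is a $p$th power in $G_F$, so $\sigma_r = \tau$ on $F_\Sigma$. Lemma 2 supplies $h \in H_{\{r\}}$ with $t_v(h) = 0$ for $v \in Q$ and $t_q(h) \neq 0$. As $h \neq 0$ and $H_\emptyset = 0$, the class $h$ is ramified at $r$.

We check that $Q \cup \{q, r\}$ is rigid. Let $z \in H_{Q \cup \{q,r\}}$ have $t_v(z) = 0$ for all $v \in Q \cup \{q, r\}$. The class $f$ is ramified at $q$ but not at $r$, and $h$ is ramified at $r$ but not at $q$. By Lemma 1 there are $a, b \in \mathbb{F}_p$ with $z - af - bh \in H_Q$. This class is killed by $t_v$ for all $v \in Q$, so it is zero, and $z = af + bh$.

Applying $t_q$ gives $b\,t_q(h) = 0$, so $b = 0$. Applying $t_r$ then gives $a = 0$. Thus $z = 0$, and we take $X = \{q, r\}$. ∎

*Passing to the limit.* The following statement contains both theorems of the introduction, and both theorems of [R1].

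THEOREM 2 (full form). *Let $E_{/\mathbb{Q}}$ be a semistable elliptic curve of conductor $N$. Let $p > \max(N,3)$ satisfy* (a), (b) *and* (c), *as all but finitely many primes do. There are sets $S_0 \subset S_1 \subset \cdots$, each obtained from the previous one by adding one or two primes, and surjective lifts $\rho_k : G_\mathbb{Q} \to \mathrm{GL}_2(\mathbb{Z}_p)$ of the action on $E[p]$, for $k \geq 0$, with these properties.*

1. *$\rho_k$ is ramified exactly at $S_k$ and comes from a newform of weight 2, trivial character and level prime to $p$.*
2. *$\rho_k \equiv \rho_{k-1} \bmod p^k$ for $k \geq 1$.*
3. *The limit $\rho = \lim \rho_k$ is surjective, is crystalline at $p$, and is ramified exactly at $\bigcup_k S_k$. At each ramified prime outside $S_0$ the image of inertia is infinite and torsion-free.*

*Proof.* We construct rigid sets $Q_k$ and representatives $\rho_k$ of $\rho_{Q_k}$, starting from $Q_0 = \emptyset$. Put $S_k = S_0 \cup Q_k$. Since $\bar\rho$ is already ramified at every place of $S_0$, part 1 will follow from Proposition 1.

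Given $Q_k$ and $\rho_k$, choose $n_k > n_{k-1}$ (with $n_{-1} = 0$) so large that $\rho_k \bmod p^{n_k}$ is ramified at every prime of $Q_k$. Let $Q_{k+1} = Q_k \cup X$, where $X$ is given by Proposition 2 with $n = n_k$. Then $\rho_k \bmod p^{n_k}$ has type $Q_{k+1}$ and is special at all primes of $Q_{k+1}$. By the uniqueness in Proposition 1, the deformation $\rho_{Q_{k+1}}$ has a representative with

$$\rho_{k+1} \equiv \rho_k \bmod p^{n_k}.$$

As $n_k \geq k+1$, this proves part 2.

The $\rho_k$ converge uniformly to a continuous representation $\rho$, and $\rho \equiv \rho_k \bmod p^{n_k}$ for all $k$. By the choice of the $n_k$, it is ramified exactly at $\bigcup_k S_k$. At a prime outside $S_0$, inertia maps into $I + pM_2(\mathbb{Z}_p)$, which is torsion-free because $p$ is odd.

For every $n$, the restriction of $\rho \bmod p^n$ to $G_p$ comes from a finite flat group scheme over $\mathbb{Z}_p$. By [Ray, Proposition 2.3.1], a representation of $G_p$ with this property is the Tate module of a $p$-divisible group over $\mathbb{Z}_p$. It is therefore crystalline [F].

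It remains to prove surjectivity. Let $\Gamma$ be the image of $\rho$ or of some $\rho_k$. By (a), the closure of $[\Gamma, \Gamma]$ is a closed subgroup of $\mathrm{SL}_2(\mathbb{Z}_p)$ that maps onto $\mathrm{SL}_2(\mathbb{F}_p)$. For $p \geq 5$ the only such subgroup is $\mathrm{SL}_2(\mathbb{Z}_p)$ [Se1, IV-23, Lemma 3]. Since the determinant $\chi$ is onto $\mathbb{Z}_p^\times$, we get $\Gamma = \mathrm{GL}_2(\mathbb{Z}_p)$. ∎

*Remark.* The two-prime case of Proposition 2 amounts to the invertibility of

$$\begin{pmatrix} t_q(f) & t_q(h) \\ t_r(f) & t_r(h) \end{pmatrix} = \begin{pmatrix} 0 & c \\ -1 & * \end{pmatrix}.$$

In [R1] the GRH is used to find a pair of primes for which both off-diagonal entries are nonzero. Here the single factor $\tau$ in $\sigma_r$ produces both. No disjointness lemma is needed, because $\rho_Q(\tau) = I$ and so this factor cannot disturb the congruence mod $p^n$. We have no control over the entry $t_r(h)$, and we do not settle the question raised at the end of [R1], whether one new prime always suffices.
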